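\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ak}{\mathfrak{k}}
\newcommand{\at}{\mathfrak{t}}
\newcommand{\am}{\mathfrak{m}}
\newcommand{\ap}{\mathfrak{p}}
\newcommand{\au}{\mathfrak{u}}
\newcommand{\as}{\mathfrak{s}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Twisted Weyl groups for arbitrary actions]{Twisted Weyl groups and nonabelian cohomology for arbitrary actions on Lie groups}
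\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a topological group $A$ act on a Lie group $G$, and let $T$ be a maximal compact torus of $G_0^A$. An proved that the map $W\backslash H^1(A,T)\to H^1(A,G)$, where $W$ is the twisted Weyl group, is bijective for certain actions of cyclic groups. We show that it is always injective, and that the images of its twists partition $H^1(A,G)$. For $A=\ZZ$ and $G$ connected, it is bijective exactly when the action is $1$-semisimple and $H^1(\ZZ,G)$ is compact, and we give an eigenvalue criterion for this compactness. We also find all groups $A$ for which the map is bijective for every connected $G$, or for every simply connected $G$. The finite groups of the second kind are the abelian groups with two generators.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group $A$ acts by automorphisms on a Lie group $G$. Let $T$ be a maximal compact torus in the identity component $G_0^A$ of the fixed point group. For $A$ cyclic and $G$ connected, An \cite{An} introduced a twisted Weyl group $W$ and showed that
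\begin{equation}\label{E:j}
j:W\backslash H^1(A,T)\longrightarrow H^1(A,G)
\end{equation}
is a bijection. When $A=\ZZ$, his theorem requires that $G$ be compact and that the generator $\sigma$ be \emph{$1$-semisimple}, which means that $1-d\sigma$ and $(1-d\sigma)^2$ have the same kernel.

We study \eqref{E:j} without any of these hypotheses. Injectivity survives in full generality. Surjectivity does not, and our aim is to find where it holds and what replaces it elsewhere.

Throughout, $A$ is a topological group, actions and cocycles are continuous, and Lie groups are second countable. We write $(g\cdot\alpha)(a)=g\alpha(a)a(g)^{-1}$ for the action of $G$ on $Z^1(A,G)$, and $G^\alpha$ for the stabilizer of $\alpha$. Put
\begin{align*}
N_A(T)&=\{g\in N_G(T)\mid ga(g)^{-1}\in T\text{ for all }a\in A\},\\
Z_A(T)&=Z_G(T)\cap G^A,\qquad W=N_A(T)/Z_A(T).
\end{align*}
For cyclic $A$ this is An's group. It acts on $H^1(A,T)=\Hom(A,T)$ by $\chi\mapsto g\cdot\chi$, so $j$ is always defined.

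A cocycle $\alpha$ gives a twisted module ${}_\alpha G$, on which $a$ acts by $\Inn(\alpha(a))\circ a$. Its group of invariants is $G^\alpha$. Choose a maximal compact torus $T_\alpha$ of $G^\alpha_0$, and let $W_\alpha$ be the corresponding twisted Weyl group. We call the image of
$$j_\alpha:W_\alpha\backslash H^1(A,T_\alpha)\longrightarrow H^1(A,G),\qquad \chi\mapsto[\chi\alpha],$$
the \emph{block} of $\alpha$.

\begin{theorem}\label{T:A}
For every $A$ and every Lie group $G$ with an $A$-module structure, all the maps $j_\alpha$ are injective, and the blocks form a partition of $H^1(A,G)$. In particular $j$ is injective, and it is bijective if and only if there is only one block.
\end{theorem}

The groups $W_\alpha$ are finite if, for instance, $A$ is compact and $G$ is connected. Our main result gives the exact range of An's theorem for $A=\ZZ$. We give $H^1(\ZZ^n,G)$ the quotient topology from $Z^1(\ZZ^n,G)\subset G^n$, and compact spaces are not assumed Hausdorff.

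\begin{theorem}\label{T:B}
Let $\ZZ$ act on a connected Lie group $G$ through an arbitrary automorphism $\sigma$. The following are equivalent.\\
(i) The map $j$ is bijective.\\
(ii) There are at most countably many blocks.\\
(iii) $\sigma$ is $1$-semisimple and $H^1(\ZZ,G)$ is compact.\\
(iv) $\sigma$ is $1$-semisimple and preserves a maximal compact subgroup $K$ such that
\begin{equation}\label{E:star}
\det\big(1-\Ad(k)d\sigma\,\big|\,\g/\ak\big)\neq0\quad\text{for all }k\in K.
\end{equation}
Moreover, whether or not $\sigma$ is $1$-semisimple, $H^1(\ZZ,G)$ is compact if and only if $\sigma$ preserves a maximal compact subgroup $K$ satisfying \eqref{E:star}. It is then homeomorphic to $W_K^\sigma\backslash H^1(\ZZ,S)$, where $S=Z_K(T)$ is a $\sigma$-invariant maximal torus of $K$ and $W_K=N_K(S)/S$.
\end{theorem}

Disconnected groups are treated in Corollary \ref{C:disconnected}. Next we fix $A$ and let $G$ vary. A \emph{linear hull} of $A$ is the closure of the image of a continuous homomorphism $A\to GL_m(\CC)$.

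\begin{theorem}\label{T:C}
Let $A$ be a topological group.\\
(i) The map $j$ is bijective for all $A$-module structures on all connected Lie groups if and only if every linear hull of $A$ is the product of a compact torus and a finite cyclic group.\\
(ii) The map $j$ is bijective for all $A$-module structures on all simply connected Lie groups if and only if every linear hull of $A$ is the product of a compact torus and two finite cyclic groups.
\end{theorem}

The positive parts of Theorem \ref{T:C} rest on a classification of blocks for two commuting generators. For $G$ connected, call the action \emph{bounded} if the image of $A$ in $\Aut(G)$ has compact closure.

\begin{theorem}\label{T:D}
Suppose that two commuting elements generate a dense subgroup of $A$, and that $G$ is connected. Assume that $A$ is compact, or that $G$ is compact and the action is bounded. Then the blocks are the nonempty fibers of a map
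$$c:H^1(A,G)\longrightarrow\mathrm{Tors}\big(\pi_1(G)_A\big)$$
to the torsion subgroup of the coinvariants, and $c$ is onto if $A=\ZZ^2$. Thus $j$ is bijective when $\pi_1(G)_A$ is torsion-free, and for $A=\ZZ^2$ only then.
\end{theorem}

We do not enumerate the blocks of an individual module for general $A$. Remark \ref{R:unitary} shows that this problem involves the representation theory of $A$.

Several special cases were known. An and Wang \cite{AW} proved that $j$ is onto for finite cyclic $A$ and connected $G$. For $A=\ZZ$ and $G$ compact connected, they proved that $j$ is onto exactly when $\sigma$ is $1$-semisimple. An, Liu and Wang \cite{ALW} reduced the cohomology of a compact Lie group $A$ to coefficients in a maximal compact subgroup. Liu and Zhang \cite{LZ} obtained An's bijection for $A=S^1$ and $G$ compact. For algebraic groups and cyclic $A$, see \cite{Bo,DH}. Prakash and Shah \cite{PS1,PS2} decided when $H^1(\ZZ,G)$ is finite for connected $G$.

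For compact $G$ with trivial action, Theorem \ref{T:D} goes back to Borel \cite{B}, Schweigert \cite{Sc}, and Borel, Friedman and Morgan \cite{BFM}. The last paper also parametrizes commuting tuples by a maximal torus of their centralizer. Blocks extend that idea, and they resemble the inertial classes of Langlands parameters in \cite{Ha}.

Section 2 collects preliminary results. Theorem \ref{T:A} is proved in Section 3, Theorem \ref{T:B} in Section 4, and Theorems \ref{T:D} and \ref{T:C} in Section 5.

\section{Some preliminary results}

We use the following standard facts. For the first three see \cite[Chapter XV]{Ho} and \cite[Chapter VI]{Kn}. The fourth is from \cite{BM} and \cite{B}.

\smallskip
(F1) Let $L$ be a Lie group with finitely many components. Every compact subgroup lies in a maximal one, and the maximal ones are conjugate under $L_0$. If $M$ is one of them, there are $\Ad(M)$-invariant subspaces $\am_i$ such that $(m,X_1,\dots,X_r)\mapsto me^{X_1}\cdots e^{X_r}$ is a diffeomorphism $M\times\prod\am_i\to L$. In particular, the maximal compact tori of a connected Lie group are conjugate.

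(F2) A connected Lie group $G$ which is not semisimple has a nontrivial closed characteristic subgroup $N$ which is a compact torus or a vector group. If $K$ is maximal compact in $G$, then $KN/N$ is maximal compact in $G/N$. An extension of a compact Lie group by a normal vector group splits.

(F3) Let $G$ be connected and semisimple. Every compact subgroup of $\Aut(\g)$ preserves a Cartan decomposition $\g=\au\oplus\ap$, and $G$ permutes these decompositions transitively. The stabilizer in $G$ of such a decomposition is the connected subgroup $U$ with Lie algebra $\au$. It permutes transitively the Weyl chambers of all maximal abelian subspaces of $\ap$.

(F4) An automorphism of a nonzero compact semisimple Lie algebra fixes a nonzero vector. The fixed point group of an automorphism of a compact simply connected Lie group is connected.

\smallskip
Recall also that for connected $G$, the group $\Aut(G)$ is a closed subgroup of $GL(\g)$. It is compact if $G$ is compact and semisimple.

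The first lemma is familiar from the study of commuting tuples (compare \cite{BFM}).

\begin{lemma}\label{L:slice}
Let $l=(l_1,\dots,l_n)$ be a commuting tuple in a compact Lie group $L$, with centralizer $Z$. Let $l^{(\nu)}$ be commuting tuples converging to $l$. For large $\nu$, the tuple $l^{(\nu)}$ is conjugate to $(e^{X_1}l_1,\dots,e^{X_n}l_n)$, where the $X_i=X_i^{(\nu)}$ are commuting elements of the Lie algebra of $Z$ which tend to $0$ as $\nu\to\infty$.
\end{lemma}

\begin{proof}
The kernel of $1-\Ad(l_1)$ is the orthogonal complement of its image. So a small neighborhood of $l_1$ in $Z_L(l_1)$ is a slice for conjugation. After conjugating $l^{(\nu)}$ by elements tending to $e$, we may assume that $l_1^{(\nu)}$ lies in this slice. Then $Z_L(l_1^{(\nu)})\subset Z_L(l_1)$, so every entry of $l^{(\nu)}$ lies in $Z_L(l_1)$. Repeat the argument inside this group with $l_2$, and so on. After $n$ steps all entries lie in $Z$.

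The $l_i$ are central in $Z$, so the elements $l_i^{(\nu)}l_i^{-1}$ commute with each other. They tend to $e$. Finally, if $X,Y$ are small and $e^X$ commutes with $e^Y$, then $e^{\ad X}Y=Y$, and hence $[X,Y]=0$.
\end{proof}

\begin{lemma}\label{L:bounded}
Suppose that all linear hulls of $A$ are compact. If $L$ is a Lie group with finitely many components, then every continuous homomorphism $\rho:A\to L$ has relatively compact image.
\end{lemma}

\begin{proof}
We use induction on $\dim L$, and may assume that $L$ is noncompact. If $L_0$ is semisimple, then $\Ad\rho(A)$ is relatively compact, so it preserves a Cartan decomposition. By (F3), the stabilizer of this decomposition in $L$ has finitely many components and smaller dimension, and induction applies.

Otherwise take $N\subset L_0$ as in (F2). By induction, $\rho(A)$ lies in the preimage $P$ of a compact subgroup $C$ of $L/N$. If $N$ is a torus, then $P$ is compact. If $N$ is a vector group, then $P\cong N\rtimes C$. The affine action on $N$ and a faithful representation of $C$ together embed $P$ as a closed subgroup of some $GL_m(\CC)$, and the hypothesis applies.
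\end{proof}

\section{Twisted Weyl groups associated with cocycles}

In this section $A$ and $G$ are arbitrary unless stated otherwise. Recall that $\chi\mapsto\chi\alpha$ is a $G$-equivariant bijection $Z^1(A,{}_\alpha G)\to Z^1(A,G)$.

Part (ii) of the next lemma is the conjugation argument in An's proof of \cite[Theorem 1.2]{An}. There the maximality of $T$ comes from a theorem on ranks for automorphisms of compact groups. Part (i) replaces that theorem.

\begin{lemma}\label{L:torus}
Let $T$ be a maximal compact torus of $G^\alpha_0$. Let $\beta$ be a cocycle such that every $\beta(a)\alpha(a)^{-1}$ centralizes $Z_G(T)$.\\
(i) $T$ is a maximal compact torus of $G^\beta_0$.\\
(ii) If $\beta$ is cohomologous to $\alpha$, then $\beta=g\cdot\alpha$ for some $g\in N_G(T)$.
\end{lemma}

\begin{proof}
(i) The action twisted by $\alpha$ preserves $Z_G(T)$, and agrees there with the action twisted by $\beta$. So $Z_G(T)\cap G^\alpha=Z_G(T)\cap G^\beta$. This group contains $T$, and it contains every compact torus of $G^\beta$ which contains $T$. The claim follows.

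(ii) Let $\beta=g\cdot\alpha$. By (i), both $T$ and $g^{-1}Tg$ are maximal compact tori of $G_0^\alpha$. Choose $h\in G^\alpha_0$ with $hTh^{-1}=g^{-1}Tg$, and replace $g$ by $gh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
By twisting, it suffices to prove injectivity for $j$. Let $\chi_1,\chi_2\in\Hom(A,T)$ be cohomologous in $G$. By Lemma \ref{L:torus}(i), $T$ is a maximal compact torus of $G_0^{\chi_1}$. By part (ii), $\chi_2=g\cdot\chi_1$ for some $g\in N_G(T)$. Then
$$ga(g)^{-1}=\big(g\chi_1(a)^{-1}g^{-1}\big)\chi_2(a)\in T$$
for all $a$. So $g\in N_A(T)$, and $j$ is injective.

The possible tori $T_\alpha$ are conjugate under $G^\alpha$, so the block of $\alpha$ does not depend on $T_\alpha$. As $G^{g\cdot\alpha}=gG^\alpha g^{-1}$, it depends only on the class $[\alpha]$, which it contains. If $\beta=\chi\alpha$ with $\chi\in\Hom(A,T_\alpha)$, then Lemma \ref{L:torus}(i) allows us to take $T_\beta=T_\alpha$. Hence $\alpha$ and $\beta$ have the same block, and the blocks form a partition.
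\end{proof}

Twisting carries blocks to blocks. A homomorphism of $A$-modules maps each block into a block, since it maps compact tori to compact tori.

\begin{remark}\label{R:unitary}
Let a finite group $A$ act trivially on $U(m)$. Two representations of $A$ lie in the same block exactly when their irreducible summands can be matched up to tensoring with one-dimensional characters.
\end{remark}

\begin{proposition}\label{P:finite}
If $G$ is connected and the action is bounded, then $W$ is finite. Hence all $W_\alpha$ are finite if in addition $A$ or $G$ is compact.
\end{proposition}

\begin{proof}
Let $B$ be the closure of the image of $A$ in $\Aut(G)$. Put $L=G\rtimes B$ and $H=T\times B$. Then $N_A(T)$ and $Z_A(T)$ are the normalizer and the centralizer of $H$ in $G$. If $X$ lies in the Lie algebra of the normalizer, then $X-\Ad(h)X\in\at$ for all $h\in H$. Averaging over $H$ writes $X$ as the sum of an $H$-fixed vector and an element of $\at$. So $X$ is fixed by $H$, and $W$ is discrete.

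Apply (F1) with $M\supset H$. Suppose that $mp$ normalizes $H$, where $m\in M$ and $p=e^{X_1}\cdots e^{X_r}$. For $h\in H$ we have $h'=php^{-1}\in M$ and $h(h^{-1}ph)=h'p$. Uniqueness in (F1) gives $\Ad(h)X_i=X_i$ for all $i$. So $p\in Z_L(H)_0$ and $m\in N_M(H)$. Therefore $N_L(H)=N_A(T)\rtimes B$ has finitely many components, and $W$ is finite.

If $A$ or $G$ is compact, then every twist of a bounded action is bounded.
\end{proof}

\begin{proposition}\label{P:components}
For a bounded action of $\ZZ^n$ on a compact connected Lie group $K$, the blocks are the connected components of $H^1(\ZZ^n,K)$. In particular, there is a single block when $n=1$.
\end{proposition}

\begin{proof}
Each block is a continuous image of a torus, so it suffices to show that blocks are open. Let $b_1,\dots,b_n\in\Aut(K)$ be the images of the generators. Let $B$ be the compact abelian group that they generate topologically, and put $L=K\rtimes B$.

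Cocycles correspond to commuting tuples $l$ with $l_i\in Kb_i$, and cohomology classes correspond to $K$-conjugacy classes. Conjugation by $L$ preserves each coset $Kb_i$. The centralizer of $l$ in $L$ maps onto $B$, so the $L$-conjugates of $l$ are $K$-conjugates.

Let $\alpha$ correspond to $l$. By Lemma \ref{L:slice}, every nearby cocycle is cohomologous to one of the form $(e^{X_i}l_i)_i$, where the $X_i$ are small, commute, and are fixed by $l$. As $e^{X_i}\in K$ and $X_i$ is small, we have $X_i\in\ak$. So the $e^{X_i}$ lie in one torus of $K^\alpha$, and the cocycle lies in the block of $\alpha$.

For $n=1$, the space $Z^1(\ZZ,K)=K$ is connected.
\end{proof}

\section{Nonabelian cohomology of cyclic groups}

Let $\ZZ$ act on $G$ through $\sigma$. We identify $Z^1(\ZZ,G)$ with $G$, so that $H^1(\ZZ,G)$ is the space of orbits of $\tau_g(x)=gx\sigma(g)^{-1}$. These orbits are the $\sigma$-conjugacy classes. The quotient map is open, so $H^1(\ZZ,G)$ is compact exactly when some compact subset of $G$ meets every class.

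Write $\sigma_x=\Inn(x)\circ\sigma$. The stabilizer of $x$ is $G^{\sigma_x}$, and
\begin{equation}\label{E:conj}
\sigma_{\tau_g(x)}=\Inn(g)\circ\sigma_x\circ\Inn(g)^{-1}.
\end{equation}
The block of $x$ consists of the classes of the elements $tx$, where $t$ lies in a compact torus of $G^{\sigma_x}$.

We begin with compact groups. Part (i) below is classical for automorphisms of finite order (see \cite{dS,MW}), and part (ii) refines \cite[Theorem 4.1]{AW}.

\begin{proposition}\label{P:compact}
Let $\sigma$ be any automorphism of a compact connected Lie group $K$, and let $T$ be a maximal torus of $K_0^\sigma$.\\
(i) $S=Z_K(T)$ is a $\sigma$-invariant maximal torus of $K$, and the natural map $W_K^\sigma\backslash H^1(\ZZ,S)\to H^1(\ZZ,K)$ is a homeomorphism.\\
(ii) There is one block if $\sigma$ is $1$-semisimple, and there are uncountably many otherwise.
\end{proposition}

\begin{proof}
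(i) The group $S$ is connected, $\sigma$-invariant and of maximal rank. The $\sigma$-fixed subspace of $\as$ is $\at$, which is central in $\as$. So $[\as,\as]=0$ by (F4). The group $\{g\in N_K(S)\mid g\sigma(g)^{-1}\in S\}$ acts on $S$ by $\tau$. This induces the action of $W_K^\sigma$ on the torus $\bar S=H^1(\ZZ,S)=S/(1-\sigma)S$.

Write $K=K'Z$, where $K'$ is the derived group and $Z$ is the connected center. By Proposition \ref{P:components}, every element of $K'$ is $\sigma$-conjugate into $(T\cap K')_0$, which is a maximal torus of $(K')^\sigma_0$. So every element of $K$ is $\sigma$-conjugate into $TZ\subset S$.

By Lemma \ref{L:torus}(i), $T$ is a maximal torus of $K_0^{\sigma_s}$ for each $s\in S$. If $s_1,s_2\in S$ are $\sigma$-conjugate, then Lemma \ref{L:torus}(ii) gives $s_2=\tau_g(s_1)$ with $g\in N_K(T)\subset N_K(S)$. It follows that $g\sigma(g)^{-1}=(gs_1^{-1}g^{-1})s_2\in S$. Thus the map is a continuous bijection from a compact space to a Hausdorff space.

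(ii) The block of $s\in S$ is the image of $Ts$. The image $\bar T$ of $T$ is all of $\bar S$ exactly when the kernel and the image of $1-d\sigma|_\as$ span $\as$, that is, when $\sigma|_S$ is $1$-semisimple. Since $d\sigma$ is semisimple on $[\ak,\ak]$, this is equivalent to the $1$-semisimplicity of $\sigma$. In that case there is one block. Otherwise the preimage of a block in $\bar S$ is the union of the finitely many $W_K^\sigma$-translates of a coset of $\bar T$. It has measure zero, so there are uncountably many blocks.
\end{proof}

The next proposition is the main step. Its induction follows the pattern used for maximal compact subgroups in \cite{Ho,ALW}.

\begin{proposition}\label{P:dichotomy}
Let $G$ be connected, and let $\sigma$ preserve a maximal compact subgroup $K$.\\
(a) If \eqref{E:star} holds, then $\Phi:G\times_KK\to G$, $[g,k]\mapsto\tau_g(k)$, is a diffeomorphism. Here $K$ acts on itself by $\tau$.\\
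(b) If \eqref{E:star} fails, there is a function $\delta:G\to[0,\infty)$ such that $\delta(y)$ depends only on the block of $y$, $\delta$ is bounded on compact sets, and $\delta(G)$ contains a half-line.
\end{proposition}

\begin{proof}
For $y\in G$, define $f_y:G/K\to G/K$ by $f_y(gK)=y\sigma(g)K$. Then
\begin{equation}\label{E:f}
f_{\tau_g(y)}=g\circ f_y\circ g^{-1},
\end{equation}
and $[g,k]\mapsto gK$ identifies $\Phi^{-1}(y)$ with the fixed point set of $f_y$. After right translation, the image of $d\Phi$ at $[e,k]$ is $\ak+(1-d\sigma_k)\g$. So \eqref{E:star} says that $\Phi$ is a local diffeomorphism. For (a), it therefore suffices to show that every $f_y$ has exactly one fixed point. We use induction on $\dim G$. There is nothing to prove if $G$ is compact.

\emph{Case 1: $G$ is semisimple and noncompact.} We construct $\delta$ and then show that \eqref{E:star} fails.

Let $\delta(y)$ be the spectral radius of $d\sigma_y$. It is continuous, and it is constant on classes by \eqref{E:conj}. If $t$ lies in a compact torus of $G^{\sigma_y}$, then $\Ad(t)$ commutes with $d\sigma_y$ and has eigenvalues of modulus one. So $\delta(ty)=\delta(y)$.

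By (F3), there is $x\in G$ such that $d\sigma_x$ preserves a Cartan decomposition $\au\oplus\ap$ and a Weyl chamber in $\ap$. It then fixes a nonzero $X\in\ap$, namely the vector dual to the sum of the positive restricted roots. It is also orthogonal for the inner product given by the decomposition. Hence $\delta(e^{sX}x)$ is the spectral radius of $e^{s\,\ad X}$, which is unbounded. As $G$ is connected, $\delta(G)$ contains a half-line.

Now suppose that \eqref{E:star} holds. The real Jordan decomposition in $\Aut(\g)$ gives
$$d\sigma=\varepsilon\, e^{\ad X_1}e^{\ad X_2},$$
where $\varepsilon$ generates a relatively compact group, $\ad X_1$ is diagonalizable over $\RR$, $\ad X_2$ is nilpotent, and $d\sigma(X_i)=X_i$. By \eqref{E:star} with $k=e$, we have $X_i\in\ak$. So $\ad X_i$ is semisimple with imaginary eigenvalues, and $X_1=X_2=0$.

Thus $d\sigma$ and $\Ad(K)$ lie in a compact group, and they preserve a Cartan decomposition $\au\oplus\ap$. The group $U$ of (F3) contains $K$, is connected, and has a compact Lie algebra. So it is the direct product of $K$ and a vector group. By \eqref{E:star}, $1-\sigma$ is invertible on $U/K$. Hence every element of $U$ is $\sigma$-conjugate in $U$ to an element of $K$. As above, there is $u\in U$ such that $d\sigma_u$ fixes a nonzero vector of $\ap$. By \eqref{E:conj}, the same is true of $d\sigma_k$ for some $k\in K$. This contradicts \eqref{E:star}, since $\ak\cap\ap=0$.

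\emph{Case 2: $G$ is not semisimple.} Take $N$ as in (F2), and put $\bar G=G/N$ and $P=KN$. If \eqref{E:star} fails for $(\bar G,P/N)$, then it fails for $(G,K)$, and we pull back the function $\delta$ from $\bar G$.

So assume that \eqref{E:star} holds for $\bar G$. By induction, the map induced by $f_y$ on $G/P$ has a unique fixed point $\xi(y)$, which depends continuously on $y$. If $N$ is a torus, then $P=K$ and we are done. So let $N$ be a vector group, and note that $P=N\rtimes K$. We have $\xi(\tau_g(y))=g\xi(y)$, and $\xi(y)$ is the base point exactly when $y\in P$. Consequently every class meets $P$, and
\begin{equation}\label{E:P}
\text{if $y\in P$ and $\tau_g(y)\in P$, then $g\in P$.}
\end{equation}
Let $y=vk$ with $v\in N$ and $k\in K$. All fixed points of $f_y$ lie in $P/K\cong N$, where
$$f_y(w)=v+\sigma_k(w).$$
Condition \eqref{E:star} for $G$ now says that $1-\sigma_k$ is invertible on $N$ for all $k\in K$. If this holds, then $f_y$ has exactly one fixed point, and (a) follows.

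Otherwise choose a $K$-invariant Euclidean norm on $N$, so that $P$ acts on $P/K$ by isometries. For $y=vk\in P$ put
$$\delta(y)=\inf_{w\in N}\|f_y(w)-w\|=\mathrm{dist}\big(v,(1-\sigma_k)N\big).$$
By \eqref{E:f} and \eqref{E:P}, this extends to a function on $G$ which is constant on classes. It takes every nonnegative value on $Nk$ if $1-\sigma_k$ is singular.

Let $C\subset G$ be compact. Then $\xi(C)\subset DP/P$ for some compact $D\subset G$. So every element of $C$ is $\sigma$-conjugate into the compact set $P\cap\tau_{D^{-1}}(C)$. As $\delta(vk)\le\|v\|$, the function $\delta$ is bounded on $C$.

Finally, let $y\in P$, and let $T'$ be a compact torus of $G^{\sigma_y}$. By \eqref{E:P} we have $T'\subset P$. After conjugating in $P$ we may assume that $T'\subset K$. Write $y=vk$. Since $f_y$ commutes with $T'$, the vector $v=f_y(0)$ lies in $N^{T'}$, and $\sigma_k$ commutes with $T'$ on $N$. The orthogonal complement $N'$ of $N^{T'}$ is the sum of the nontrivial isotypic components, so $\sigma_k$ preserves both $N^{T'}$ and $N'$. For $t\in T'$, $w_0\in N^{T'}$ and $w'\in N'$, we get the orthogonal decomposition
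$$f_{ty}(w_0+w')-(w_0+w')=\big(f_y(w_0)-w_0\big)+(\sigma_{tk}-1)w'.$$
Hence $\delta(ty)=\inf_{w_0}\|f_y(w_0)-w_0\|$, which is independent of $t$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Let $K_1$ be a maximal compact subgroup, and choose $x\in G$ such that $\sigma_x$ preserves $K_1$. Twisting by $x$ identifies the cohomology spaces for $\sigma_x$ and $\sigma$, together with their blocks.

Suppose that \eqref{E:star} fails for $(\sigma_x,K_1)$. By Proposition \ref{P:dichotomy}(b), the space $H^1(\ZZ,G)$ is noncompact and has uncountably many blocks. By part (a), no $\sigma$-invariant maximal compact subgroup satisfies \eqref{E:star}. So (i)--(iv) are all false.

Suppose that \eqref{E:star} holds for $(\sigma_x,K_1)$. By part (a), $H^1(\ZZ,G)$ is compact, and $x^{-1}$ is $\sigma_x$-conjugate to an element of $K_1$. By \eqref{E:conj}, applied to $\sigma_x$, the automorphism $\sigma=\Inn(x^{-1})\circ\sigma_x$ preserves a conjugate $K$ of $K_1$. The pair $(\sigma,K)$ satisfies \eqref{E:star}, since otherwise part (b) would contradict compactness.

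The equivariant diffeomorphism $\Phi$ now shows that $H^1(\ZZ,K)\to H^1(\ZZ,G)$ is a homeomorphism, and that $G^{\sigma_k}\subset K$ for all $k\in K$. So $T\subset K$, and the blocks of $G$ are those of $K$. Since $1$ is not an eigenvalue of $d\sigma$ on $\g/\ak$, the automorphism $\sigma$ is $1$-semisimple exactly when $\sigma|_K$ is. All remaining assertions follow from Proposition \ref{P:compact} and Theorem \ref{T:A}.
\end{proof}

\begin{remark}
Let $K\subset SO(m)$ be closed and connected, let $G=\RR^m\rtimes K$, and put $\sigma(v,k)=(\lambda v,k)$ with $\lambda\neq0$. If $|\lambda|\neq1$, then $j$ is bijective although $G$ is noncompact. If $K=SO(2)$, $m=2$ and $\lambda=-1$, then $G^\sigma$ is compact and $\sigma$ has order two, but \eqref{E:star} fails at $k=-1$. So it is not enough to check \eqref{E:star} at $k=e$.
\end{remark}

\begin{corollary}\label{C:disconnected}
Let a cyclic group $A$ act on an arbitrary Lie group $G$.\\
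(i) If $A$ is finite, the blocks are the nonempty fibers of $H^1(A,G)\to H^1(A,G/G_0)$.\\
(ii) If $A=\ZZ$, then $j$ is bijective if and only if $H^1(\ZZ,G/G_0)$ is a point and $(G_0,\sigma)$ satisfies the conditions of Theorem \ref{T:B}.
\end{corollary}

\begin{proof}
(i) Each block lies in one fiber, because tori are connected. Let $[\alpha]$ and $[\beta]$ lie in the same fiber. We may assume that $\beta\alpha^{-1}$ takes values in $G_0$. The connected module ${}_\alpha G_0$ has one block by \cite[Theorem 5.1]{AW}, so $\beta$ lies in the block of $\alpha$.

(ii) If $H^1(\ZZ,G/G_0)$ is a point, then every class meets $G_0$. This gives sufficiency. Conversely, let $j$ be onto. Then $H^1(\ZZ,G/G_0)$ is a point, and $G_0$ is the union of the sets $\tau_g(T)=(gTg^{-1})\tau_g(e)$ with $\tau_g(e)\in G_0$. Each of these sets lies in one block of $G_0$, and that block depends only on the coset $G_0g$. So $G_0$ has at most countably many blocks, which is condition (ii) of Theorem \ref{T:B}.
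\end{proof}

\section{Nonabelian cohomology of noncyclic groups}

We need the alcove description of twisted conjugacy classes (see \cite{dS,MW,Kp}), together with its behavior under a second automorphism. We include a proof, which uses a covering argument in the style of Armstrong \cite{Ar}.

\begin{lemma}\label{L:alcove}
Let $K$ be compact and simply connected, and let $\mathcal O$ be the space of $\sigma$-conjugacy classes for an automorphism $\sigma$. There is a homeomorphism of $\mathcal O$ with a compact convex set $\Delta$ under which every automorphism $\theta$ commuting with $\sigma$ acts by an affine map.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus of $K^\sigma$. By Section 3, $W$ is finite and $\mathcal O\cong W\backslash T$. The group $W$ acts faithfully on $T$ by affine isometries. Their lifts to $\at$ form a discrete cocompact group $\widetilde W$ of isometries, and $\mathcal O\cong\widetilde W\backslash\at$.

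Let $X\in\at$ and $t=e^X$. The stabilizer of $X$ in $\widetilde W$ is isomorphic to the stabilizer of $t$ in $W$. The latter is the image of $N_A(T)\cap K^{\sigma_t}$, which is the normalizer of $T$ in $K^{\sigma_t}$. This normalizer acts by $\tau_g(st)=(gsg^{-1})t$ for $s\in T$. By (F4) and Lemma \ref{L:torus}, $K^{\sigma_t}$ is connected and has $T$ as a maximal torus. So the stabilizer of $X$ is a Weyl group centered at $X$, and it is generated by reflections.

Let $R$ be the normal subgroup of $\widetilde W$ generated by reflections. It contains all stabilizers, so $R\backslash\at\to\mathcal O$ is a covering with group $\widetilde W/R$. As $K$ is simply connected, the map $K\to\mathcal O$ lifts to this covering. The lift is constant on each class, because classes are connected. So the covering has a section, and $R=\widetilde W$. By the theory of reflection groups \cite[Chapter V, \S3]{Bou}, $\widetilde W$ permutes its chambers transitively, and a closed chamber $\Delta$ is a compact convex set mapping homeomorphically onto $\mathcal O$.

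The automorphism $\theta$ preserves $K^\sigma$. For $h\in K^\sigma$, the map $\Inn(h)=\tau_h$ commutes with $\sigma$ and acts trivially on $\mathcal O$. So we may assume that $\theta(T)=T$. Then $d\theta$ normalizes $\widetilde W$, and $w\,d\theta(\Delta)=\Delta$ for some $w\in\widetilde W$. Thus $\theta$ acts on $\Delta$ by the affine map $w\,d\theta$.
\end{proof}

If $\ZZ^2$ acts through commuting automorphisms $\sigma,\theta$, then a cocycle is a pair $(x,y)$ with $x\sigma(y)=y\theta(x)$. The use of fixed points on the alcove in the next proof is modeled on the untwisted case \cite{Sc,BFM}.

\begin{proposition}\label{P:pairs}
Let $\sigma,\theta$ be commuting automorphisms of a compact simply connected Lie group $K$.\\
(i) $Z^1(\ZZ^2,K)$ is connected.\\
(ii) For every central $z\in K$, there are $x,y\in K$ with $x\sigma(y)=zy\theta(x)$.
\end{proposition}

\begin{proof}
(i) The cocycle equation reads $x=\tau_y(\theta(x))$. So the map $(x,y)\mapsto[x]$ sends $Z^1(\ZZ^2,K)$ onto the fixed point set of $\theta$ in $\mathcal O$. This set is connected by Lemma \ref{L:alcove}. For a given $x$, the admissible $y$ form a coset $Y$ of $K^{\sigma_x}$, which is connected by (F4). So the fiber $K\cdot(\{x\}\times Y)$ over $[x]$ is connected. A compact space which maps continuously onto a connected Hausdorff space with connected fibers is connected.

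(ii) The map $x\mapsto z\theta(x)$ induces a continuous map from $\mathcal O\cong\Delta$ to itself. By Brouwer's theorem it has a fixed point. So $x=\tau_y(z\theta(x))$ for some $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:D}]
Let $\sigma,\theta\in A$ be the two generators. Lift the action to the universal cover $\widetilde G$, and view $\Pi=\pi_1(G)$ as a central subgroup of $\widetilde G$. For a cocycle $\alpha$, choose lifts $x,y\in\widetilde G$ of $\alpha(\sigma),\alpha(\theta)$, and let $c(\alpha)$ be the class of
\begin{equation}\label{E:c}
x\,\sigma(y)\,\theta(x)^{-1}y^{-1}\in\Pi
\end{equation}
in $\Pi_A=\Pi/((1-\sigma)\Pi+(1-\theta)\Pi)$. This class does not depend on the lifts.

The element \eqref{E:c} is the commutator of $x\sigma$ and $y\theta$ in $\widetilde G\rtimes\ZZ^2$. It is central in $\widetilde G$, so $c(\alpha)$ depends only on $[\alpha]$. Expanding the commutator gives
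\begin{equation}\label{E:add}
c(\chi\alpha)=c_\alpha(\chi)+c(\alpha),\qquad\chi\in Z^1(A,{}_\alpha G),
\end{equation}
where $c_\alpha$ is the same invariant for ${}_\alpha G$. The function $c$ is locally constant on $Z^1(\ZZ^2,G)$. Since $\Hom(\ZZ^2,T_\alpha)$ is connected, $c$ is constant on blocks.

\emph{Step 1: $A=\ZZ^2$, $G$ is compact and the action is bounded.} We have $\widetilde G=K'\times V$, where $K'$ is compact and simply connected, $V$ is a vector group, and both are invariant. Suppose that $c(\alpha)=0$. Then the lifts can be chosen so that \eqref{E:c} is trivial. So $\alpha$ comes from
$$Z^1(\ZZ^2,\widetilde G)=Z^1(\ZZ^2,K')\times Z^1(\ZZ^2,V).$$
The first factor is connected by Proposition \ref{P:pairs}(i), and the second is a vector space. By Proposition \ref{P:components}, $\alpha$ lies in the block of the trivial cocycle. Applying this to all twists and using \eqref{E:add}, we see that cocycles with the same invariant lie in the same block.

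Let $(z,v)\in\Pi\subset Z(K')\times V$. By Proposition \ref{P:pairs}(ii), this element has the form \eqref{E:c} for some $x,y\in\widetilde G$ exactly when $v\in(1-\sigma)V+(1-\theta)V$. Any such $x,y$ project to a cocycle in $G$. Projection to $V$ identifies $\Pi\otimes\RR$ with $V$, so the condition says that $(z,v)$ is torsion in $\Pi_A$. Hence the image of $c$ is the torsion subgroup.

\emph{Step 2: $G$ is compact and the action is bounded.} Pull cocycles back along $\ZZ^2\to A$. This does not change their stabilizers. By Step 1, the values of $c$ are torsion. If $c(\alpha)=c(\beta)$, then Step 1 gives $g\in G$ such that $(g\cdot\beta)\alpha^{-1}$ takes values in $T_\alpha$ on a dense subgroup of $A$. By continuity it does so on all of $A$. So $\beta$ lies in the block of $\alpha$.

\emph{Step 3: $A$ is compact.} We argue as in \cite{ALW}. Let $B$ be the image of $A$ in $\Aut(G)$. A maximal compact subgroup of $G\rtimes B$ containing $B$ has the form $K\rtimes B$. By (F1), $G/K$ is contractible, so $K$ is connected and $\pi_1(K)=\pi_1(G)$. For any cocycle $\alpha$, the image of $a\mapsto(\alpha(a),a)$ in $G\rtimes B$ is compact. It can therefore be conjugated into $K\rtimes B$ by an element of $G$. So $H^1(A,K)\to H^1(A,G)$ is onto. This map preserves $c$ and sends blocks into blocks. The theorem now follows from Step 2 applied to $K$.
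\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Put $n=1$ in case (i) and $n=2$ in case (ii). The condition on $A$ says that every linear hull is compact and abelian, with component group generated by $n$ elements.

\emph{Sufficiency.} Let $\alpha\in Z^1(A,G)$. The closure $B$ of the image of $A$ in $\Aut(G)$ is compact by hypothesis. By Lemma \ref{L:bounded}, the closure $C$ of the image of $a\mapsto(\alpha(a),a)$ in $G\rtimes B$ is a compact Lie group. It has a faithful representation, so it is isomorphic to a linear hull of $A$. Hence $C$ is abelian, and by Kronecker's theorem it is topologically generated by $n$ elements.

The group $C$ acts on $G$ through $B$, and $G^C=G^A$. The projection $\gamma:C\to G$ is a cocycle whose pullback to $A$ is $\alpha$. If $n=2$, then $c(\gamma)=0$ because $G$ is simply connected. If $n=1$, take $\theta=1$ and $y=e$ in \eqref{E:c}; again $c(\gamma)=0$. By Theorem \ref{T:D}, $\gamma$ is cohomologous to a cocycle with values in $T$, and then so is $\alpha$. Thus $j$ is onto, and it is injective by Theorem \ref{T:A}.

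\emph{Necessity.} Let $\rho:A\to GL_m(\CC)$ be continuous. Let $A$ act trivially on the simply connected group $SL_{m+1}(\CC)$. Since $j$ is onto, $\rho\oplus(\det\rho)^{-1}$ is conjugate into a compact torus. So every linear hull is compact and abelian. Suppose that the component group of one of them needs more than $n$ generators. Then there is a continuous surjection $A\to(\ZZ/p\ZZ)^{n+1}$ for some prime $p$.

Let $\zeta$ be a primitive $p$-th root of unity. Choose $x,y\in SU(p)$ with $xy=\zeta yx$ and with $x^p,y^p$ scalar. These matrices act irreducibly on $\CC^p$, and their images in $PU(p)$ generate $(\ZZ/p\ZZ)^2$.

If $n=1$, we obtain a homomorphism $A\to PU(p)$. Its image lies in no torus, because the preimage of a torus in $SU(p)$ is abelian. So $j$ is not onto for the trivial action on $PU(p)$.

If $n=2$, let $(i_1,i_2,i_3)\in(\ZZ/p\ZZ)^3$ act on $G=SU(p)$ by $\Inn(x^{i_1}y^{i_2})$. Then $G^A$ is the center, so $T$ is trivial. The map $(i_1,i_2,i_3)\mapsto\zeta^{i_3}$ gives a cocycle of $A$. It is not a coboundary, because it is nontrivial at an element which acts trivially on $G$. So $j$ is not onto.
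\end{proof}

\begin{remark}
Let $A$ be a compact Lie group. By Theorem \ref{T:C}, An's bijection holds for all connected $G$ exactly when $A$ is abelian and $A/A_0$ is cyclic. It holds for all simply connected $G$ exactly when $A$ is abelian and $A/A_0$ is generated by two elements. In both cases $W$ is finite by Proposition \ref{P:finite}.
\end{remark}

\end{document}
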